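\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ct}{\mathbb{C}[[t]]}
\newcommand{\Dws}{D^{(w,\Sigma)}}
\newcommand{\hff}{HFF^*_g}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ima}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Higher type adjunction inequalities]{A short proof of the higher type
adjunction inequalities for Donaldson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

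\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's higher type adjunction inequalities for
the Donaldson invariants, and of his bound on the order of finite type. The
three inequalities are obtained as cases of a single one. The main step is to
show that a certain quotient of ideals in the Floer homology of a surface
times a circle has dimension at most one. Nakayama's lemma carries this over
to the Fukaya-Floer homology, whose finer structure is then not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we give a short proof of the adjunction inequalities of
Mu\~noz~\cite{higher}. These sharpen the inequality of Kronheimer and
Mrowka~\cite{KM} for $4$-manifolds which have $b_1>0$ or are not of simple
type. They were modelled on the Seiberg-Witten inequalities of Ozsv\'ath and
Szab\'o~\cite{OS}, which were later reproved in~\cite{MW} and refined
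in~\cite{Sung}.

The proof in~\cite{higher} goes through a detailed description of the
Fukaya-Floer homology of $\Sigma\times\bS^1$. It finds ranks, monomial bases
and presentations for the local factors and their associated graded rings,
bounds from below the degrees of the terms in each relation by a descending
induction, and then passes to the effective Fukaya-Floer homology. We replace
all of this by one dimension count in the undeformed Floer ring
(lemma~\ref{lem:line}), followed by Nakayama's lemma. The gauge theory that we
quote is a part of what is quoted in~\cite{higher}, and no result proved in
that paper is used.

We fix some notation before stating the results. Manifolds and surfaces are
smooth, closed, connected and oriented, and homology has complex coefficients.
Let $X$ be a $4$-manifold with $b^+>1$, a homology orientation and
intersection form $Q$. Each $w\in H^2(X;\ZZ)$ gives a Donaldson invariant
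$D^w_X$, a linear form on
\[
  \bA(X)=\Sym^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X).
\]
Here $H_i(X)$ has degree $4-i$, and $D^w_X$ is supported in degrees congruent
to $-2w^2-3(1-b_1+b^+)$ modulo $8$. Write $x$ for the point class and
$\wp=x^2-4$. By~\cite[section 7]{hff}, some power $\wp^n$ satisfies
$D^w_X(\wp^nz)=0$ for every $z\in\bA(X)$. The least such $n$ is the
\emph{order of finite type} of $X$, and it is the same for all
$w$~\cite[theorem 5]{basic}.

Call an embedded surface $\Sigma\subset X$ \emph{admissible} if $\Sigma^2>0$,
or if $\Sigma^2=0$ and $\Sigma$ pairs oddly with some integral class. The
first result is~\cite[theorem 1.1]{higher}.

\begin{thm}
\label{thm:order}
If a $4$-manifold with $b^+>1$ contains an admissible surface of genus $g$,
then its order of finite type is at most $g$.
\end{thm}

For the inequalities we need the algebra
$\tilde\bA(X)=\CC[\wp]\otimes\Lambda^*H_1(X)$, with a second grading $d$ in
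which $\wp$ has degree $2$ and $H_1(X)$ has degree $1$. If $b$ is not
homogeneous, $d(b)$ denotes the least degree occurring in it. The algebra
$\tilde\bA(\Sigma)$ is defined in the same way, and maps to $\tilde\bA(X)$.

\begin{defn}[{\cite[definitions 1.3 and 1.4]{higher}}]
\label{def:basic}
Given $b\in\tilde\bA(X)$, a class $K\in H^2(X;\ZZ)$ is \emph{basic for}
$D^w_X(b\,\bullet)$ if some $z\in\bA(X)$ satisfies
\begin{equation}
\label{eqn:basic}
  D^w_X(bz\,e^{D+\lambda x})=e^{Q(D)/2+2\lambda+K\cdot D}
  \qquad\text{for all }D\in H_2(X).
\end{equation}
The choice of $w$ is immaterial (see remark~\ref{rem:w}). If $K$ is basic for
some $b$, it is a \emph{basic class} of $X$, and $d(K)$ is the largest degree
of such a $b$.
\end{defn}

\begin{thm}
\label{thm:main}
Let $\Sigma$ be an admissible surface of genus $g\geq1$ in a $4$-manifold $X$
with $b^+>1$. Let $\psi_1,\dots,\psi_{2g}$ be a symplectic basis of
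$H_1(\Sigma)$, with $\psi_i\cdot\psi_{g+i}=1$, and let $0\leq l\leq g$ be such
that $\psi_1,\dots,\psi_l$ vanish in $H_1(X)$. If $b\in\tilde\bA(\Sigma)$ and
$K$ is basic for $D^w_X(b\,\bullet)$, then $|K\cdot\Sigma|+\Sigma^2$ is even
and
\[
  |K\cdot\Sigma|+\Sigma^2+d(b)+\min\{d(b),l\}\leq 2g-2 .
\]
\end{thm}

The examples in the introduction of~\cite{higher} give equality with
$d(b)=l$. Theorem~\ref{thm:main} contains theorems 1.6, 1.7 and 1.8 of that
paper, which are the three parts of the following corollary.

\begin{cor}
\label{cor:ABC}
With the hypotheses of theorem~\ref{thm:main}:
\begin{enumerate}
\item $|K\cdot\Sigma|+\Sigma^2+d(b)\leq 2g-2$.
\item If $b_1(X)=0$, then $|K\cdot\Sigma|+\Sigma^2+2d(K)\leq 2g-2$ for every
  basic class $K$ of $X$.
\item If $d(b)\leq l+1$, then $|K\cdot\Sigma|+\Sigma^2+2d(b)\leq 2g-2$.
\end{enumerate}
\end{cor}

Several ideas come from earlier work. From~\cite{higher} we keep the reduction
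to square zero by blowing up, the splitting according to eigenvalues, and the
use of the nilpotency of $\wp$ to invert unwanted factors. The substitution in
lemma~\ref{lem:prim} is the one used in~\cite[proposition 4.5]{higher}. The
eigenvalues in lemma~\ref{lem:eigen} were found in~\cite{hf}. Chen and
Scaduto~\cite{CS} worked directly with the recursion~\eqref{eqn:rec} to compute
the nilpotency degree of $\wp$ in the undeformed Floer ring, and
section~\ref{sec:hf} is in the same spirit.

Section~\ref{sec:hff} states what we need about the Fukaya-Floer homology.
Section~\ref{sec:hf} contains the dimension count, and
section~\ref{sec:relations} turns it into a vanishing result. The theorems are
proved in section~\ref{sec:proofs}.

\section{The Fukaya-Floer homology of $\Sigma\times\bS^1$}
\label{sec:hff}

Let $\Sigma$ have genus $g\geq1$, and let $\Lambda^*$ be the exterior algebra
on a symplectic basis $\psi_1,\dots,\psi_{2g}$ of $H_1(\Sigma)$. Put
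\[
  \alpha=2\Sigma,\qquad \beta=-4x,\qquad
  \gamma=-2\sum_{i=1}^g\psi_i\psi_{g+i}.
\]
Then $\bA(\Sigma)=\CC[\alpha,\beta]\otimes\Lambda^*$ and
$\wp=(\beta^2-64)/16$. The primitive part $\Lambda^k_0\subset\Lambda^k$ is the
kernel of contraction with the intersection form of $\Sigma$. Define
polynomials in $\alpha,\beta,\gamma$ by $\zeta_n=0$ for $n<0$, $\zeta_0=1$ and
\begin{equation}
\label{eqn:rec}
  \zeta_{n+1}=\alpha\zeta_n+n^2\bigl(\beta+(-1)^n8\bigr)\zeta_{n-1}
  +2n(n-1)\gamma\zeta_{n-2},\qquad n\geq0 .
\end{equation}
Let $J_n=(\zeta_n,\zeta_{n+1},\zeta_{n+2})$ for $n\geq0$, and $J_n=(1)$ for
$n<0$. By~\eqref{eqn:rec}, $J_n$ contains $\zeta_k$ for all $k\geq n$.

We write $\hff$ for the Fukaya-Floer homology of $\Sigma\times\bS^1$, taken
with the loop $\bS^1$ and the $SO(3)$-bundle whose $w_2$ is dual to this loop.
The relative invariants of $\Sigma\times D^2$ present it as a quotient algebra
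of $\bA(\Sigma)\otimes\Ct$. We quote two results about it.

\begin{thm}[{\cite{hf}, \cite[lemma 5.2 and theorem 5.3]{hff}}]
\label{thm:ring}
The $\Ct$-module $\hff$ is free of finite rank, and
\[
  \hff=\bigoplus_{k=0}^{g}\Lambda^k_0\otimes
  \Ct[\alpha,\beta,\gamma]/\cJ_{g-k}.
\]
The ideals $\cJ_n$ satisfy $\gamma\cJ_n\subset\cJ_{n+1}\subset\cJ_n$, and
setting $t=0$ maps $\cJ_n$ onto $J_n$.
\end{thm}

For $\Sigma\subset X$ let $\bA(\Sigma^\perp)\subset\bA(X)$ be the subalgebra
generated by $H_0(X)$, $H_1(X)$ and the classes in $H_2(X)$ orthogonal to
$\Sigma$. The gluing theorem for a neighbourhood of $\Sigma$ and its
complement gives the following.

\begin{thm}[{\cite[theorem 3.1]{hff}}]
\label{thm:glue}
Suppose that $b^+(X)>1$, $\Sigma^2=0$ and $w\cdot\Sigma$ is odd, and put
$\Dws_X=D^w_X+D^{w+\Sigma}_X$. Fix $D\in H_2(X)$ with $D\cdot\Sigma=1$, and
$z\in\bA(\Sigma^\perp)$. Then the $\Ct$-linear map
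\[
  \bA(\Sigma)\otimes\Ct\to\Ct,\qquad y\mapsto\Dws_X(zy\,e^{tD}),
\]
factors through $\hff$.
\end{thm}

Let $T=\Ct[\alpha,\beta,\gamma]/\cJ_g$, a central subalgebra of $\hff$, and
let $I_n\subset T$ be the image of $\cJ_n$. Extend the notation by $I_n=T$ for
$n<0$ and $I_n=0$ for $n>g$. Theorem~\ref{thm:ring} gives, for all $n$,
\begin{equation}
\label{eqn:kill}
  \gamma I_n\subset I_{n+1}\subset I_n,\qquad\text{and}\qquad
  I_n\Lambda^k_0=0\ \text{ if } n+k\geq g .
\end{equation}
It also shows that $T/I_n$ has no $t$-torsion. Hence $I_n\cap tT=tI_n$, that
is,
\begin{equation}
\label{eqn:flat}
  I_n/tI_n\cong J_n\cdot(T/tT),\qquad\text{where }
  T/tT=\CC[\alpha,\beta,\gamma]/J_g .
\end{equation}

Being finite over $\Ct$, the ring $T$ is the product of its localizations
$T_\fp$ at maximal ideals. As $\gamma$ is nilpotent, these ideals have the form
$\fp=(t,\alpha-\alpha_0,\beta-\beta_0,\gamma)$ with $\alpha_0,\beta_0\in\CC$.
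Every $\hff$-module splits accordingly as $M=\bigoplus M_\fp$.

\section{Local factors of the Floer homology}
\label{sec:hf}

Fix a maximal ideal $\fp$ with $\beta_0=8\eps$, where $\eps=\pm1$, and put
$u=\beta-8\eps$. In this section we work in the local ring
$\bar T=T_\fp/tT_\fp$, in which $\zeta_n=0$ for $n\geq g$. The factor
$\beta+(-1)^n8$ in~\eqref{eqn:rec} is the unit $u+16\eps$ when $(-1)^n=\eps$,
and it is $u$ otherwise.

\begin{lem}
\label{lem:eigen}
There is an integer $\rho\geq0$ with $(-1)^\rho=\eps$ and
$\alpha_0=\pm4\rho\sqrt{-\eps}$. The maximal ideal of $\bar T$ is
$(u,\gamma)$, and $\zeta_\rho$ is a unit of $\bar T$.
\end{lem}

\begin{proof}
Calculate modulo $(u,\gamma)$. If $n\geq1$ and $(-1)^n=\eps$,
then~\eqref{eqn:rec} gives $\zeta_n\equiv\alpha\zeta_{n-1}$ and
$\zeta_{n+1}\equiv(\alpha^2+16\eps n^2)\zeta_{n-1}$. Starting from $\zeta_0=1$
or $\zeta_1=\alpha$, we obtain
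\[
  \zeta_{n+1}\equiv\prod_{|r|\leq n,\ (-1)^r=\eps}
  \bigl(\alpha-4r\sqrt{-\eps}\bigr)
  \qquad\text{for } n\geq-1,\ (-1)^n=\eps .
\]
For large $n$ the left side is zero in $\bar T$. So $\alpha_0$ is a root of
the product, and $\alpha-\alpha_0\in(u,\gamma)$ because the roots are simple.
If $\rho\geq1$, the formula with $n=\rho-2$ shows that
$\zeta_\rho\equiv\alpha\zeta_{\rho-1}$ does not vanish at $\alpha_0$. If
$\rho=0$ then $\zeta_\rho=1$.
\end{proof}

\begin{lem}
\label{lem:line}
Let $n\geq0$ with $(-1)^n=\eps$, and put
$N=J_{n+2}+\gamma J_n+\gamma^2J_{n-2}$. Then, as ideals of $\bar T$, we have
$N\subset J_n$ and $\dim_\CC J_n/N\leq1$.
\end{lem}

\begin{proof}
The inclusion is~\eqref{eqn:kill} modulo $t$. If $k\geq1$ and $(-1)^k=\eps$,
the coefficient of $\zeta_{k-1}$ in the recursion for $\zeta_{k+1}$ is a unit.
Therefore
\[
  \zeta_{k-1}\in J_k+\gamma J_{k-2},
\]
and this is trivially true for $k=0$ as well. The cases $k=n+2$ and $k=n$ give
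$\zeta_{n+1}\in N$ and $\gamma\zeta_{n-1}\in N$. Also $\zeta_{n+2}\in N$, so
$J_n/N$ is generated by $\zeta_n$. Now $\gamma\zeta_n\in N$, and
\[
  (n+1)^2u\,\zeta_n
  =\zeta_{n+2}-\alpha\zeta_{n+1}-2n(n+1)\gamma\zeta_{n-1}\in N .
\]
Thus the generator is killed by the maximal ideal $(u,\gamma)$.
\end{proof}

\section{Relations in the Fukaya-Floer homology}
\label{sec:relations}

We first restore the variable $t$, keeping $\fp$, $\eps$ and $u$ as above.

\begin{lem}
\label{lem:lift}
Let $n\geq0$ with $(-1)^n=\eps$. There is $f\in\Ct$ such that, in $T_\fp$,
\[
  (u-f)I_n\subset I_{n+2}+\gamma I_n+\gamma^2I_{n-2}.
\]
\end{lem}

\begin{proof}
The quotient $C$ of $I_nT_\fp$ by the ideal on the right is a finitely
generated $\Ct$-module. By~\eqref{eqn:flat}, $C/tC$ is the space $J_n/N$ of
lemma~\ref{lem:line}. So $C$ is a cyclic $\Ct$-module by Nakayama's lemma, and
$u$ acts on it as multiplication by some $f\in\Ct$.
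\end{proof}

The next lemma is the only place where the integer $l$ enters.

\begin{lem}
\label{lem:prim}
Let $0\leq l\leq g$. Modulo the ideal $(\psi_1,\dots,\psi_l)$, every monomial
$\omega\in\Lambda^k$ is either zero or a multiple of an element of
$\Lambda^j_0$, for some $j$ with $2j\geq k+\min\{k,l\}$.
\end{lem}

\begin{proof}
Call $\{\psi_i,\psi_{g+i}\}$ the $i$-th handle. Contraction with the
intersection form acts on one handle at a time, so a product of primitive
elements involving disjoint sets of handles is primitive.

Assume that $\omega$ contains none of $\psi_1,\dots,\psi_l$. Suppose that it
contains $h$ full handles and $q$ further factors, so that $k=2h+q$. At least
$l-q$ of the first $l$ handles do not meet $\omega$. Let $e$ be the smaller of
$h$ and the number of these free handles. Match $e$ of the full handles $i$
with distinct free handles $i'\leq l$, and replace each $\psi_i\psi_{g+i}$ by
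the primitive element $\psi_i\psi_{g+i}-\psi_{i'}\psi_{g+i'}$. This does not
change $\omega$ modulo the ideal. Removing one factor from each of the other
$h-e$ full handles now leaves a primitive element of degree $j=q+h+e$. If
$e=h$ then $j=k$. Otherwise $e\geq l-q$, and $2j=k+q+2e\geq k+l$.
\end{proof}

\begin{prop}
\label{prop:vanish}
Let $M$ be a left $\hff$-module without $t$-torsion, on which $\wp$ is
nilpotent and $\psi_1,\dots,\psi_l$ act as zero. Let $b=\wp^a\omega$, where
$\omega\in\Lambda^*$ is a monomial. If $bM_\fp\neq0$, then $\alpha_0=4r$ or
$\alpha_0=4r\ima$ for an integer $r$ with
\[
  2|r|+d(b)+\min\{d(b),l\}\leq 2g-2 .
\]
\end{prop}

\begin{proof}
The $\CC((t))$-vector space $V=M_\fp[t^{-1}]$ contains $M_\fp$, so
$bV\neq0$. Since $\wp$ is nilpotent on $M_\fp\neq0$, we have $\wp\in\fp$, that
is, $\beta_0=\pm8$. Take $\eps$, $u$ and $\rho$ from section~\ref{sec:hf}. We
must prove the inequality for $|r|=\rho$.

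In $T_\fp$ the element $\wp=u(u+16\eps)/16$ is a unit times $u$, so $u$ is
nilpotent on $V$. The operator $u-f$ of lemma~\ref{lem:lift} is therefore
either equal to $u$ or invertible on $V$. In both cases
\begin{equation}
\label{eqn:step}
  uI_nV\subset\bigl(I_{n+2}+\gamma I_n+\gamma^2I_{n-2}\bigr)V,
  \qquad n=\rho,\ \rho+2,\ \rho+4,\dots
\end{equation}
By lemma~\ref{lem:eigen}, $I_\rho$ contains a unit of $T_\fp$, so
$V=I_\rho V$. Induction on $a$ now gives
\begin{equation}
\label{eqn:power}
  u^aV\subset\sum_{c=0}^{a}\gamma^cI_{\rho+2(a-c)}V .
\end{equation}
Indeed, applying~\eqref{eqn:step} to each summand produces the summands for
$a+1$, together with $\gamma^{a+2}I_{\rho-2}V$. This extra term lies in
$\gamma^{a+1}V=\gamma^{a+1}I_\rho V$.

As $bV=\omega u^aV$ is not zero, \eqref{eqn:power} shows that
$I_{\rho+n}\gamma^c\omega$ acts non-trivially on $V$ for some $c$, where
$n=2(a-c)\geq0$. The element $\gamma^c\omega$ lies in $\Lambda^k$ with
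$n+k=d(b)$. Applying lemma~\ref{lem:prim} to its monomials, we find $j$ such
that $I_{\rho+n}\Lambda^j_0\neq0$ and $2j\geq k+\min\{k,l\}$.
By~\eqref{eqn:kill}, $\rho+n+j\leq g-1$. Hence
\[
  2g-2\geq2\rho+2n+k+\min\{k,l\}\geq2\rho+d(b)+\min\{d(b),l\}.\qedhere
\]
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

For an integer $m$, let $\cE_m$ be the linear span of the functions
$s^je^{2rs}$ and $s^je^{2r\ima s}$, where $j\geq0$ and $r$ is an integer with
$2|r|+m\leq2g-2$. This space is preserved by $s\mapsto\ima s$. It decreases as
$m$ increases, and it is zero for $m>2g-2$.

\begin{prop}
\label{prop:exp}
Let $X$, $\Sigma$ and $l$ be as in theorem~\ref{thm:main}, with $\Sigma^2=0$
and $w\cdot\Sigma$ odd. For $b\in\tilde\bA(\Sigma)$ put
$m=d(b)+\min\{d(b),l\}$. Then $D^w_X(bz\,e^{s\Sigma})\in\cE_m$ for every
$z\in\bA(X)$.
\end{prop}

\begin{proof}
By linearity we may take $b$ to be a monomial and $z$ to be homogeneous.
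Choose $D\in H_2(X)$ with $D\cdot\Sigma=1$. Using theorem~\ref{thm:glue}, let
$M$ be the quotient of $\hff$ by
\[
  \bigl\{y\in\hff \bigm| \Dws_X(vy\,e^{tD})=0
  \text{ for all } v\in\bA(\Sigma^\perp)\bigr\}.
\]
This set is a left ideal, because $\bA(\Sigma)$ maps into
$\bA(\Sigma^\perp)$. The module $M$ has no $t$-torsion, $\wp$ is nilpotent on
it since $X$ has finite type, and $\psi_1,\dots,\psi_l$ act as zero since they
vanish in $H_1(X)$. So proposition~\ref{prop:vanish} applies.

The product of those $T_\fp$ for which $bM_\fp\neq0$ is a free $\Ct$-module.
Let $P=\sum_k t^kP_k(\alpha)$ be the characteristic polynomial of $\alpha$ on
it (so $P=1$ if there is no such $\fp$). Then $PbM=0$ by the Cayley-Hamilton
theorem. The roots of the monic polynomial $P_0$ are the corresponding numbers
$\alpha_0$, so they have the form $4r$ or $4r\ima$ with $2|r|+m\leq2g-2$.

The coefficient of $t^j$ in the identity $\Dws_X(vbP\,e^{tD})=0$ is
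\[
  \sum_{k=0}^{j}\frac{1}{(j-k)!}\,\Dws_X\bigl(vbP_kD^{j-k}\bigr)=0 .
\]
Replacing $v$ by $vP_0^j$ and using induction on $j$, we get
\[
  \Dws_X\bigl(vbP_0^{j+1}D^j\bigr)=0
  \qquad\text{for all } v\in\bA(\Sigma^\perp),\ j\geq0 .
\]
Now $\bA(X)=\sum_jD^j\bA(\Sigma^\perp)$ and
$\alpha=2\Sigma\in\bA(\Sigma^\perp)$. Consequently the series
$F(s)=\Dws_X(bz\,e^{s\Sigma})$ is killed by a power of the differential
operator $P_0(2\,d/ds)$, and so $F\in\cE_m$.

It remains to separate $D^w_X$ from $D^{w+\Sigma}_X$. As $w\cdot\Sigma$ is
odd, the degrees in which these two forms are supported differ by $4$ modulo
$8$. The element $bz$ is homogeneous modulo $8$, and $\Sigma$ has degree $2$.
So $D^w_X(bz\,e^{s\Sigma})$ is either zero or the sum of the terms of $F$
whose degree in $s$ lies in one residue class modulo $4$. This sum is a linear
combination of $F(\pm s)$ and $F(\pm\ima s)$, which all belong to $\cE_m$.
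\end{proof}

To treat surfaces of positive square we use the blow-up formula of Fintushel
and Stern~\cite{FS}. There are universal power series $B_0=1+O(s)$ and
$B_1=s+O(s^2)$ in $\CC[x][[s]]$ such that, for the exceptional class $E$ of
$X\#\overline{\mathbb{CP}}{}^2$,
\begin{equation}
\label{eqn:blowup}
  D^{w+\delta E}_{X\#\overline{\mathbb{CP}}{}^2}(y\,e^{sE})
  =\pm D^w_X\bigl(y\,B_\delta(x,s)\bigr),
  \qquad y\in\bA(X),\ \delta\in\{0,1\}.
\end{equation}
At $x=2$ they are $B_0=e^{-s^2/2}\cosh s$ and $B_1=e^{-s^2/2}\sinh s$.

Let $\Sigma$ be admissible and put $N=\Sigma^2$. Blow up $N$ points of
$\Sigma$. This gives $\tilde X$, with exceptional classes $E_1,\dots,E_N$, and
the proper transform $\tilde\Sigma$ in the class $\Sigma-E_1-\dots-E_N$. It has
square zero, and the genus and the map on $H_1$ are unchanged. If $N>0$,
choose $\delta\in\{0,1\}$ so that $\tilde w=w+\delta E_1$ is odd on
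$\tilde\Sigma$. If $N=0$, we may assume that $w\cdot\Sigma$ is odd, since
neither the order of finite type nor the notion of basic class depends on $w$.
We then put $\delta=0$ and $\tilde w=w$. In both cases, for $g\geq1$,
proposition~\ref{prop:exp} applies to $\tilde X$, $\tilde\Sigma$ and
$\tilde w$.

\begin{proof}[Proof of theorem~\ref{thm:order}]
For $g\geq1$ take $b=\wp^g$ and $l=0$. Then $m=2g$ and $\cE_m=0$, so
$D^{\tilde w}_{\tilde X}(\wp^gz)=0$ for all $z\in\bA(\tilde X)$. For $g=0$ the
same holds because the bundle over $\bS^2\times\bS^1$ carries no flat
connection, so that all the invariants vanish. By~\eqref{eqn:blowup},
$D^w_X(\wp^gy)=\pm D^{\tilde w}_{\tilde X}(\wp^gyE_1^\delta)=0$ for all
$y\in\bA(X)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Take $z$ as in~\eqref{eqn:basic}. That identity, with $D=s\Sigma$, gives
\[
  D^w_X\bigl(bz\,x^ke^{s\Sigma}\bigr)=2^ke^{Ns^2/2+sK\cdot\Sigma}
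  \qquad\text{for all } k\geq0 .
\]
So we may set $x=2$ when applying~\eqref{eqn:blowup}, and we find
\[
  D^{\tilde w}_{\tilde X}\bigl(bz\,e^{s\tilde\Sigma}\bigr)
  =\pm\,e^{sK\cdot\Sigma}(\cosh s)^{N-\delta}(\sinh s)^{\delta}.
\]
Both $e^{s(K\cdot\Sigma+N)}$ and $e^{s(K\cdot\Sigma-N)}$ occur on the right
with non-zero coefficients. By proposition~\ref{prop:exp} the left side lies
in $\cE_m$, where $m=d(b)+\min\{d(b),l\}$. Hence $|K\cdot\Sigma|+N=2|r|$ for
an integer $r$ with $2|r|+m\leq2g-2$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:ABC}]
Part (1) is the case $l=0$. If $l=g$, the theorem forces $d(b)<g$, so the
minimum equals $d(b)$. This gives (2), since for $b_1=0$ we can take $l=g$ and
$\tilde\bA(X)=\CC[\wp]\subset\tilde\bA(\Sigma)$. In (3) the minimum is at least
$d(b)-1$, so $|K\cdot\Sigma|+\Sigma^2+2d(b)\leq2g-1$, and the left side is
even.
\end{proof}

\begin{rem}
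\label{rem:w}
The independence of $w$ in definition~\ref{def:basic} is part of the setting
of~\cite{higher}. We have used it only when $\Sigma^2=0$ and $w\cdot\Sigma$ is
even. It is stated in~\cite[theorem 6]{basic} for insertions from
$\Lambda^*H_1(X)$, and for completeness we recall why the argument given there
covers every insertion $y=bz$.

By~\cite[theorem 6 and lemma 14]{basic}, the series
$D^w_X(y\,e^{D+\lambda x})$ is a finite sum of polynomials times exponentials.
Moreover, if $S^2=0$ and $w\cdot S$ is odd, replacing $w$ by $w+S$ multiplies
each term by a sign which depends only on its exponential. These facts extend
from $\Lambda^*H_1(X)$ to all $y\in\bA(X)$ by differentiating in $D$ and
$\lambda$.

Assume~\eqref{eqn:basic}, and let $L$ be an integral class with $L^2=N>0$.
Blow up $N$ times, put $S=L-E_1-\dots-E_N$, and choose
$\tilde w\in\{w,w+E_1\}$ odd on $S$. By~\eqref{eqn:blowup}, the series of $y$
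for $\tilde w$ is a non-zero linear combination of the functions
$e^{Q(D)/2+2\lambda+(K\pm E_1\pm\dots\pm E_N)\cdot D}$. The same is then true
for $\tilde w+S$. By~\eqref{eqn:blowup} again, the series of $y$ for $w+L$ on
$X$ is, up to sign, a Taylor coefficient of the latter in the exceptional
directions, and it cannot vanish unless the latter does. It is therefore a
non-zero multiple of the right side of~\eqref{eqn:basic}. Finally, every
integral class is a sum of two classes of positive square.
\end{rem}

\noindent{\footnotesize Statement numbers for \cite{hff}, \cite{basic} and
\cite{higher} refer to the arXiv versions.}

\end{document}
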